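\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thrm}{Theorem}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}

\title[Riesz bases on two intervals by extension]
{Exponential Riesz bases on two intervals by extension across the gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Belov--Mironov sufficient conditions for exponentials with arbitrary complex frequencies to form a Riesz basis on two intervals. We solve one first order differential equation and deduce that every function on the two intervals has exactly one extension across the gap lying in the closed span of the exponentials. The same method gives a converse theorem, and it yields the necessary conditions of Belov and Mironov without the Beurling--Malliavin theorem.
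\end{abstract}

\maketitle

\section{Introduction}

\subsection{Exponential systems}
Put $e_z(x) = e^{izx}$, $z \in \C$. Given a compact set $A \subset \R$ and a discrete set $\Lambda \subset \C$, one asks whether the functions of $L^2(A)$ admit stable expansions in the system $\{e_\lambda\}_{\lambda \in \Lambda}$. We write $\|\cdot\|_A$ for the norm of $L^2(A)$.

\begin{definition}
The system $\{e_\lambda\}_{\lambda \in \Lambda}$ is a Riesz basis in $L^2(A)$ if some isomorphism of $\ell^2(\Lambda)$ onto $L^2(A)$ takes the standard basis to $\{e_\lambda / \|e_\lambda\|_A\}_{\lambda \in \Lambda}$.
\end{definition}

For an interval, such bases were characterized by B.S.~Pavlov \cite{Pavlov} when $\Lambda$ lies in a strip, and by A.M.~Minkin \cite{Minkin} in general. Bases with real frequencies exist on any two intervals by a theorem of K.~Seip \cite{Seip}, and on any finite union of intervals by a theorem of G.~Kozma and S.~Nitzan \cite{KN}.

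\medskip

A different problem is to test a prescribed system. For two intervals, Yu.~Belov and M.~Mironov \cite{BM} found sufficient conditions and showed that they are nearly necessary. The purpose of this note is to simplify the proof of their theorem.

\subsection{Paley--Wiener spaces}
For $u \in L^2(A)$ put $\widehat u(z) = \int_A u e_z$. These functions form the Paley--Wiener space $PW_A$, with the norm $\|\widehat u\| = \|u\|_A$. Its reproducing kernels $\kappa^A_\lambda(z) = \int_A e^{i(z - \bar\lambda)x}\,dx$ satisfy
\begin{equation} \label{eq: norms}
\|\kappa^A_\lambda\| = \|e_\lambda\|_A, \qquad \|\kappa^A_{\bar\lambda}\| = \|e_{-\lambda}\|_A.
\end{equation}

\begin{definition} \label{def: cis}
We call $\Lambda$ complete interpolating for $PW_A$ if the map $u \mapsto \{\widehat u(\lambda) / \|e_\lambda\|_A\}_{\lambda \in \Lambda}$ is a bijection of $L^2(A)$ onto $\ell^2(\Lambda)$.
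\end{definition}

By the closed graph theorem and passage to the adjoint, this is the same as saying that $\{e_\lambda\}_{\lambda \in \Lambda}$ is a Riesz basis in $L^2(A)$.

Fix $-\pi < a < b < \pi$ and put
\[
J = [-\pi, \pi], \quad I = [a, b], \quad E^- = [-\pi, a], \quad E^+ = [b, \pi], \quad E = E^- \cup E^+.
\]
The functions of the class $PW_E + zPW_E$ are those of the form
\begin{equation} \label{eq: F}
F(z) = \int_E \bigl(p(x) + zq(x)\bigr) e^{izx}\,dx, \qquad p, q \in L^2(E).
\end{equation}
We denote by $F^\pm$ the same integral taken over $E^\pm$, so that $F = F^- + F^+$.

\begin{definition}
A nonzero function $F \in PW_E + zPW_E$ that vanishes on $\Lambda$ is said to be generating for $\Lambda$.
\end{definition}

In the theorems below, $F$ is a generating function for $\Lambda$ and $\T$ is the set of its remaining zeros. As in \cite{BM}, the zeros of $F$ are taken to be simple. Their imaginary parts are not restricted.

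\subsection{Main results}
Our main goal is a new proof of the following result.

\begin{thrm}[{\cite[Theorem 1]{BM}}] \label{thrm: suff}
Assume that
\begin{enumerate}[label = (\roman*)]
\item $\Lambda \cup \T$ is complete interpolating for $PW_J$,
\item $\T$ is complete interpolating for $PW_I$,
\item $\displaystyle \inf_{t \in \T} \left| \frac{F^+(t)}{F'(t)} \right| \|\kappa^J_t\| \, \|\kappa^I_{\bar t}\| > 0$.
\end{enumerate}
Then $\Lambda$ is complete interpolating for $PW_E$.
\end{thrm}

The only earlier proof we know is that of \cite{BM}. It starts from a division formula for entire functions with a spectral gap. Uniqueness is obtained from a Lagrange series. Then an interpolating function is built as a sum of two such series and is estimated with the help of the asymptotics of the kernels.

We work with the exponentials themselves and extend a given function from $E$ to $J$ so that the frequencies $\T$ disappear from its expansion. This is a single linear problem, equation \eqref{eq: ext} below, and it settles existence and uniqueness together. No theory of entire functions, Lagrange series or kernel estimates are needed.

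The two proofs share one underlying fact: our Lemma \ref{lem: functional} is dual to the division formula \cite[Lemma 1]{BM}, see also A.~Baranov, Yu.~Belov and A.~Kuznetsov \cite[Lemma 2.1]{BBK}. Here it is read off from the equation $y' - ity = u$. The functional used for this is the classical interpolating function of A.F.~Leont'ev \cite{Leontev}; for its operator setting see G.M.~Gubreev \cite{Gubreev}. Passing between a set and its complement is a familiar device for subsystems of an orthogonal basis \cite[Section 2]{KN2}, and continuation was applied to multiband problems by V.E.~Katsnelson \cite{Kats}.

\medskip

The argument can be reversed. This gives a criterion, which is not stated in \cite{BM}.

\begin{thrm} \label{thrm: converse}
Under condition (i), the sequence $\Lambda$ is complete interpolating for $PW_E$ if and only if (ii) and (iii) hold.
\end{thrm}

Finally, the same lemma leads to the known necessary conditions, in which (i) is not assumed. We say that $F$ has a complete indicator diagram if its indicator is $h_F(\theta) = \pi |\sin\theta|$.

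\begin{thrm}[{\cite[Theorems 3--5]{BM}}] \label{thrm: ness}
If $\Lambda$ is complete interpolating for $PW_E$, then (iii) holds. If, moreover, $F$ has a complete indicator diagram, then the systems $\{\kappa^J_\gamma\}_{\gamma \in \Lambda \cup \T}$ and $\{\kappa^I_t\}_{t \in \T}$ are complete and minimal in $PW_J$ and $PW_I$, respectively.
\end{thrm}

In \cite{BM} the completeness statements rest on the Beurling--Malliavin multiplier theorem and on a completeness theorem for mixed systems, see Lemmas 3 and 4 there. We use neither.

\subsection*{Organization of the paper and notations}
Sections \ref{sec: prelim} and \ref{sec: suff} contain the whole proof of Theorem \ref{thrm: suff}. Theorems \ref{thrm: converse} and \ref{thrm: ness} are proved in Section \ref{sec: ness}.

Functions on subsets of $J$ are extended by zero, so that $L^2(J) = L^2(E) \oplus L^2(I)$. The letter $X$ stands for the closed linear span of $\{e_\lambda\}_{\lambda \in \Lambda}$ in $L^2(J)$. We use $\lesssim$ for an inequality up to a constant factor and $\asymp$ for a two-sided one.

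\section{Preliminary results} \label{sec: prelim}

The reflection $x \mapsto a + b - x$ acts unitarily on $L^2(I)$ and takes $e_t$ to a multiple of $e_{-t}$. Hence the systems $\{e_t\}_{t \in \T}$ and $\{e_{-t}\}_{t \in \T}$ are complete, minimal, or Riesz bases in $L^2(I)$ simultaneously.

\begin{lem} \label{lem: functional}
Let $F \in PW_E + zPW_E$ and $F(t) = 0$. There is a bounded linear functional $L_t$ on $L^2(J)$ such that
\[
L_t(e_z) = \frac{F(z)}{z - t}, \quad z \in \C, \qquad\qquad L_t(u) = iF^+(t)\,\widehat u(-t), \quad u \in L^2(I).
\]
\end{lem}

\begin{proof}
With $p, q$ from \eqref{eq: F}, put $\mu(y) = \int_E (py - iqy')$, so that $\mu(e_z) = F(z)$. For $u \in L^2(J)$ define
\[
L_t(u) = i\mu(y), \qquad \text{where } \ y' - ity = u \ \text{ on } J.
\]
The solutions are $y(x) = e_t(x)\bigl(C + \int_{-\pi}^x u e_{-t}\bigr)$, and the choice of $C$ does not matter because $\mu(e_t) = 0$. Taking $C = 0$ shows that $L_t$ is bounded.

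If $u = e_z$, $z \ne t$, the solution $y = e_z / (i(z - t))$ gives the first identity. By continuity, $L_t(e_t) = F'(t)$. If $u \in L^2(I)$, the solution with $C = 0$ equals $0$ on $E^-$ and $\widehat u(-t) e_t$ on $E^+$. This gives the second identity.
\end{proof}

\section{Sufficient conditions on two intervals} \label{sec: suff}

\subsection{Proof of Theorem \ref{thrm: suff}}
By (i), every $f \in L^2(J)$ has a unique expansion
\[
f = \sum_{\gamma \in \Lambda \cup \T} c_\gamma(f) \frac{e_\gamma}{\|e_\gamma\|_J}, \qquad \{c_\gamma(f)\} \in \ell^2,
\]
and $f \in X$ exactly when $c_t(f) = 0$ for all $t \in \T$. Apply $L_t$, $t \in \T$, to the expansion of a function $u \in L^2(I)$. By Lemma \ref{lem: functional} only the term $\gamma = t$ survives, and we get
\begin{equation} \label{eq: coeff}
c_t(u) = \omega_t \frac{\widehat u(-t)}{\|e_{-t}\|_I}, \qquad \text{where } \ \omega_t = i \frac{F^+(t)}{F'(t)} \|e_t\|_J \|e_{-t}\|_I.
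\end{equation}
In view of \eqref{eq: norms}, condition (iii) says that $\inf_{t \in \T} |\omega_t| > 0$.

Now let $v \in L^2(E)$. By \eqref{eq: coeff}, its extension $v + u$, $u \in L^2(I)$, belongs to $X$ if and only if
\begin{equation} \label{eq: ext}
\frac{\widehat u(-t)}{\|e_{-t}\|_I} = -\frac{c_t(v)}{\omega_t}, \qquad t \in \T.
\end{equation}
The right-hand side is in $\ell^2(\T)$ by (iii), and $-\T$ is complete interpolating for $PW_I$ by (ii). So \eqref{eq: ext} has exactly one solution $u$.

Thus restriction to $E$ is a bounded bijection of $X$ onto $L^2(E)$, and hence an isomorphism. In particular, $\|e_\lambda\|_E \asymp \|e_\lambda\|_J$ for $\lambda \in \Lambda$, and the Riesz basis $\{e_\lambda\}_{\lambda \in \Lambda}$ of $X$ restricts to a Riesz basis in $L^2(E)$. \qed

\section{Necessary conditions on two intervals} \label{sec: ness}

\subsection{Basic properties}
In this section $\Lambda$ is assumed to be complete interpolating for $PW_E$. We first check that the extension across the gap again exists and is unique.

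\begin{lem} \label{lem: Q}
There is a bounded projection $Q$ of $L^2(J)$ onto $L^2(I)$ with kernel $X$.
\end{lem}

\begin{proof}
Split a finite sum $P = \sum c_\lambda e_\lambda$ as $P_+ + P_-$, where $P_+$ contains the terms with $\Im\lambda \ge 0$. For $h \ge 0$, the coefficients of $P_\pm(x \pm h)$ do not exceed those of $P$ in modulus. So the Riesz basis property gives $\|P_\pm\|_{E \pm h} \lesssim \|P\|_E$. For either sign, finitely many sets $E \pm h$, $h \ge 0$, cover $J$. Therefore $\|P\|_J \lesssim \|P\|_E$.

Hence the restriction $R \colon X \to L^2(E)$ is bounded below. Its range is dense, so it is an isomorphism. Put $Qf = f - R^{-1}(f|_E)$.
\end{proof}

Consider the function
\[
K(z, w) = \int_I (Qe_z)\, e_{-w}.
\]
It is entire in $\C^2$, and $|K(z, w)| \lesssim \|e_z\|_J \|e_{-w}\|_I$.

Let $\Phi \in PW_E + zPW_E$ vanish on $\Lambda$ and at a point $w \notin \Lambda$. The functional $L_w$ that Lemma \ref{lem: functional} associates with $\Phi$ annihilates $X$. Hence $L_w(e_z) = L_w(Qe_z)$, that is,
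\begin{equation} \label{eq: K}
\frac{\Phi(z)}{z - w} = i\Phi^+(w) K(z, w).
\end{equation}

For completeness we will use two classical facts on entire functions of exponential type, see \cite[Chapters I, III, V]{Levin}.
\begin{enumerate}[label = (\Alph*)]
\item If $f$ and $F$ have exponential type and are polynomially bounded on $\R$, and $f/F$ is entire, then $f/F$ has exponential type and $h_{f/F} = h_f - h_F$. In particular, $f/F$ has zero exponential type if $f$ has type at most $\pi$ and $F$ has a complete indicator diagram.
\item (P\'olya) The Borel transform $\mathcal{B}f(\zeta) = \sum_{n \ge 0} f^{(n)}(0) \zeta^{-n-1}$ continues analytically to the complement of the conjugate indicator diagram of $f$.
\end{enumerate}

\subsection{Proof of Theorem \ref{thrm: converse}}
Only necessity remains to be shown. By (i), the map $f \mapsto \{c_t(f)\}_{t \in \T}$ sends $L^2(J)$ onto $\ell^2(\T)$ and has kernel $X$. By Lemma \ref{lem: Q} it restricts to an isomorphism of $L^2(I)$ onto $\ell^2(\T)$. So the norms of the functionals $c_t$ on $L^2(I)$ are bounded above and away from zero. Formula \eqref{eq: coeff}, which used only (i), shows that these norms are $|\omega_t|$. This proves (iii). Dividing \eqref{eq: coeff} by $\omega_t$, we see that $-\T$ is complete interpolating for $PW_I$, which gives (ii). \qed

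\subsection{Proof of Theorem \ref{thrm: ness}}
Formula \eqref{eq: K} with $\Phi = F$ and $z = w = t \in \T$ gives $|F'(t)| \lesssim |F^+(t)| \, \|e_t\|_J \|e_{-t}\|_I$, which is (iii). For the other assertions it is enough to consider the systems $\{e_\gamma\}_{\gamma \in \Lambda \cup \T}$ in $L^2(J)$ and $\{e_{-t}\}_{t \in \T}$ in $L^2(I)$.

\smallskip

\textit{Minimality}. The functionals $L_\gamma / F'(\gamma)$ are biorthogonal to the first system. For $s, t \in \T$, formula \eqref{eq: K} shows that $K(s, t) \ne 0$ exactly when $s = t$. So the second system is minimal as well.

\smallskip

\textit{Completeness on $J$}. Let $\varphi \in L^2(J)$ and $\widehat\varphi = 0$ on $\Lambda \cup \T$. By (A), $\widehat\varphi = F^- U + F^+ U$ with $U$ of zero exponential type. The conjugate indicator diagram of $F^\pm U$ lies in $iE^\pm$. Applying (B) to each summand, we find that the Cauchy integral
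\[
\mathcal{B}\widehat\varphi(\zeta) = \int_J \frac{\varphi(x)\,dx}{\zeta - ix}
\]
continues analytically to $\C \setminus iE$. Its jump across $i(a, b)$ is therefore zero, that is, $\varphi = 0$ a.e.\ on $I$. Thus $\widehat\varphi$ belongs to $PW_E$ and vanishes on $\Lambda$, whence $\varphi = 0$.

\smallskip

\textit{Completeness on $I$}. Suppose that $g(z) = \widehat u(-z)$ vanishes on $\T$ for some nonzero $u \in L^2(I)$.

We first produce a second generating function. Fix $w_0$ with $F(w_0) \ne 0$ and put $H(z) = (z - w_0) K(z, w_0)$. It vanishes on $\Lambda$ and at $w_0$. Since $Q$ is the identity on $L^2(I)$, we have $K(\cdot, w_0) = \widehat\psi$ for some $\psi \in L^2(J)$ equal to $e_{-w_0}$ on $I$. Hence $H \not\equiv 0$ and
\[
H(z) = (z - w_0) \int_E \psi e_z - i e^{ib(z - w_0)} + i e^{ia(z - w_0)}.
\]
Here $e^{ibz} = -\int_b^\pi (\eta' + iz\eta) e_z$ with $\eta(x) = (\pi - x)/(\pi - b)$, and $e^{iaz}$ is a similar integral over $E^-$. So $H \in PW_E + zPW_E$.

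Following \cite{BBK, BM}, consider the determinant
\[
S = F^+ H^- - F^- H^+ = F^+ H - F H^+,
\]
which vanishes on $\Lambda$. Formula \eqref{eq: K} with $\Phi = H(w)F - F(w)H$ gives
\begin{equation} \label{eq: det}
F(z)H(w) - H(z)F(w) = iS(w)(z - w)K(z, w)
\end{equation}
for $w \notin \Lambda$, and so for all $w$. Taking $w = w_0$ shows that $S \not\equiv 0$.

The product $gS$ vanishes on $\Lambda \cup \T$. It has type at most $\pi$, since $E^- + E^+ - I = J$, and $|S(x)| \lesssim 1 + x^2$ on $\R$. By (A), the function $V = gS/F$ has zero exponential type. If $V$ had two distinct zeros $z_1, z_2$, then by the Paley--Wiener theorem $gS/((z - z_1)(z - z_2))$ would be a nonzero element of $PW_J$ vanishing on $\Lambda \cup \T$. We have just excluded this. So $V$ is a nonzero polynomial by Hadamard's theorem, and $|F/S| \lesssim |g|$ on some ray $[n_0, \infty)$, $n_0 \ge 1$.

It follows that
\begin{equation} \label{eq: KK}
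|(z - w) K(z, w) K(w, z)| \lesssim |g(z)H(w)| + |H(z)g(w)|, \qquad z, w \in [n_0, \infty).
\end{equation}
Indeed, by symmetry and continuity we may assume that $|S(w)| \ge |S(z)| > 0$. It then suffices to divide \eqref{eq: det} by $S(w)$ and to recall that $K$ is bounded on $\R^2$.

Let $m_n$ be the integral of the left-hand side of \eqref{eq: KK} over $[n, n+1]^2$. Both $g(x)$ and $H(x)/(1 + |x|)$ are in $L^2(\R)$, so
\[
\sum_{n \ge n_0} \frac{m_n}{n} \lesssim \sum_{n \ge n_0} \|g\|_{[n, n+1]} \frac{\|H\|_{[n, n+1]}}{n} < \infty.
\]
Hence $m_n \to 0$ along a subsequence.

We finish with Beurling's device of weak limits of translates. The operators $Q_n f = e_{-n} Q(e_n f)$ are uniformly bounded projections onto $L^2(I)$. Along a further subsequence they converge in the weak operator topology to an operator $Q_\infty \colon L^2(J) \to L^2(I)$, which is the identity on $L^2(I)$. Then
\[
K(z + n, w + n) \to K_\infty(z, w) = \int_I (Q_\infty e_z)\, e_{-w},
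\]
and Fatou's lemma gives $K_\infty(z, w) K_\infty(w, z) = 0$ on $[0, 1]^2$. Since $K_\infty$ is entire in $\C^2$, it vanishes identically. Thus $Q_\infty e_z = 0$ for all $z$, and so $Q_\infty = 0$. This is impossible for an operator that fixes $L^2(I)$. \qed

\begin{thebibliography}{99}

\bibitem{BBK} A.~Baranov, Yu.~Belov, A.~Kuznetsov, \textit{Systems biorthogonal to exponential systems on a finite union of intervals}, arXiv:2207.13336.

\bibitem{BM} Yu.~Belov, M.~Mironov, \textit{Exponential Riesz bases in $L^2$ on two intervals}, arXiv:2212.02313. All references are to the arXiv text.

\bibitem{Gubreev} G.M.~Gubreev, \textit{Spectral analysis of biorthogonal expansions of functions, and exponential series}, Math. USSR-Izv. \textbf{35} (1990), no.~3, 573--605.

\bibitem{Kats} V.E.~Katsnelson, \textit{Sampling and interpolation for functions with multi-band spectrum: the mean-periodic continuation method}, Wiener-Symposium (Grossbothen, 1994), Leipzig, 1996, 91--132.

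\bibitem{KN} G.~Kozma, S.~Nitzan, \textit{Combining Riesz bases}, Invent. Math. \textbf{199} (2015), 267--285.

\bibitem{KN2} G.~Kozma, S.~Nitzan, \textit{Combining Riesz bases in $\R^d$}, Rev. Mat. Iberoam. \textbf{32} (2016), 1393--1406; arXiv:1501.05257.

\bibitem{Leontev} A.F.~Leont'ev, \textit{Representation of functions by generalized Dirichlet series}, Russian Math. Surveys \textbf{24} (1969), no.~2, 101--178.

\bibitem{Levin} B.Ya.~Levin, \textit{Distribution of zeros of entire functions}, Transl. Math. Monogr. 5, Amer. Math. Soc., Providence, RI, 1980.

\bibitem{Minkin} A.M.~Minkin, \textit{The reflection of indices and unconditional bases of exponentials}, St.~Petersburg Math. J. \textbf{3} (1992), 1043--1068.

\bibitem{Pavlov} B.S.~Pavlov, \textit{Basicity of an exponential system and Muckenhoupt's condition}, Soviet Math. Dokl. \textbf{20} (1979), 655--659.

\bibitem{Seip} K.~Seip, \textit{A simple construction of exponential bases in $L^2$ of the union of several intervals}, Proc. Edinburgh Math. Soc. \textbf{38} (1995), 171--177.

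\end{thebibliography}

\end{document}
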